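\documentclass{amsart}
\usepackage{amssymb,amsthm,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The fractional combustion equation]{One-dimensional symmetry of flat solutions to the fractional combustion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that entire solutions of the combustion equation $(-\Delta)^su+\beta(u)=0$ with an asymptotically flat transition layer are one-dimensional, in every dimension and for every $s\in(0,1)$. We deduce De Giorgi type theorems for minimizers below the critical dimension of the thin one-phase problem, and for monotone solutions in $\R^3$.
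\end{abstract}
\maketitle

\section{Introduction}

Let $s\in(0,1)$ and let $u\ge0$ be a continuous function on $\R^n$ with $u(x)(1+|x|)^{-n-2s}$ integrable. We study the equation
\begin{equation}\label{eq}
(-\Delta)^su+\beta(u)=0\quad\text{in }\R^n.
\end{equation}
The reaction term $\beta$ is Lipschitz on $\R$, positive in $(0,1)$, zero elsewhere, and nondecreasing on $[0,\theta]$ for some fixed $\theta\in(0,1)$. The \emph{transition layer} of $u$ is
$$\Gamma:=\{x\in\R^n:\theta<u(x)<1\}.$$

Set $a=1-2s$ and denote again by $u(x,y)$, $y\ge0$, the Poisson extension of \cite{CafS}. With a suitable normalization of $(-\Delta)^s$, equation \eqref{eq} becomes
\begin{equation}\label{ext}
\begin{cases}
\Delta_au:=\Delta u+\dfrac ay u_y=0&\text{in }\{y>0\},\\[4pt]
\p_y^au:=\lim_{y\to0}y^au_y=\beta(u)&\text{on }\{y=0\}.
\end{cases}
\end{equation}
The corresponding energy is
$$E(u)=\frac12\int_{\{y>0\}}y^a|\nabla u|^2\,dx\,dy+\int_{\{y=0\}}\Phi(u)\,dx,\qquad\Phi(u)=\int_0^u\beta.$$
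A solution is a \emph{minimizer} if it minimizes $E$ in every half-ball with respect to its own values on the spherical boundary.

Under the rescaling $R^{-s}u(R\,\cdot)$, $R\to\infty$, the energy $E$ turns into the thin one-phase functional of Caffarelli, Roquejoffre and Sire \cite{CRS},
$$J(v)=\frac12\int_{\{y>0\}}y^a|\nabla v|^2\,dx\,dy+\Phi(1)\,\mathcal H^n(\{v(\cdot,0)>0\}).$$
The model minimizer of $J$ is a multiple of
\begin{equation}\label{U}
U(t,y)=\Big(\frac{\rho+t}2\Big)^s,\qquad\rho=\sqrt{t^2+y^2},\quad t=x\cdot\nu .
\end{equation}
A \emph{minimizing cone} is a nonzero $s$-homogeneous minimizer of $J$, and it is \emph{trivial} if it is a multiple of \eqref{U}. Let $n^*(s)\le\infty$ be the first dimension in which a nontrivial minimizing cone exists. It is known that $n^*(s)\ge3$, see \cite{DS2} for $s=1/2$ and \cite{EKPSS} in general.

Equation \eqref{ext} models a flame burning on the boundary of a medium, see \cite{CMS,PSS}. Petrosyan, Shi and Sire \cite{PSS} proved uniform H\"older estimates for the rescalings and identified the limiting free boundary condition. Since $E$ stands to $J$ as the Allen--Cahn energy stands to the perimeter, one expects an analogue of Savin's theorem \cite{S1} on the conjecture of De Giorgi. For the Laplacian this question was raised by Fern\'andez-Real and Ros-Oton \cite{FR}. It was answered by Audrito and Serra \cite{AS} for flat solutions and minimizers, and monotone solutions were then treated in \cite{EFY}.

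To our knowledge the nonlocal case has remained open. The symmetry results for fractional phase transitions \cite{CSM,CS2,CC,S2,DSV} concern bounded solutions, whose blow-downs are characteristic functions. Here solutions grow like $|x|^s$ and their energy grows like $R^n$, so the energy method of \cite{CSM,CS2} stops at $n=2$.

Our main theorem has no minimality, stability or growth hypothesis. We write $\cB_R$ for the ball of radius $R$ in $\R^n$.

\begin{thm}\label{main}
Let $u$ solve \eqref{eq}. Assume that there are $R_k\to\infty$, $\delta_k\to0$ and unit vectors $\nu_k$ such that
$$u\le\theta\ \text{ in }\cB_{R_k}\cap\{x\cdot\nu_k\le-\delta_kR_k\},\qquad u\ge1\ \text{ in }\cB_{R_k}\cap\{x\cdot\nu_k\ge\delta_kR_k\}.$$
Then $u$ is one-dimensional, that is $u(x)=G(x\cdot\nu)$ for some unit vector $\nu$.
\end{thm}

It has the following consequences.

\begin{thm}\label{min}
If $n<n^*(s)$, every minimizer is one-dimensional.
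\end{thm}

\begin{thm}\label{mon}
Let $u$ solve \eqref{eq} with $u_{x_n}>0$. Then $u$ is one-dimensional in each of the following cases:
\begin{enumerate}
\item $n=3$ and $\beta\in C^2([0,\infty))$;
\item $n\le n^*(s)$, $u\to0$ as $x_n\to-\infty$, and $u\to+\infty$ as $x_n\to+\infty$.
\end{enumerate}
\end{thm}

We do not determine $n^*(s)$, nor do we claim that these ranges are optimal. Theorem \ref{mon} uses the smoothness of flat thin free boundaries. This is proved in \cite{DS1,DS3} for $s=1/2$ and in the preprint \cite{Ly} for all $s$. Nothing else depends on \cite{Ly}.

The proof of Theorem \ref{main} rests on the method of De Silva and Savin \cite{DS1}, which builds on \cite{DR}; see also \cite{DSS}. The distance from $U$ is measured as a displacement in the $x_n$ direction. The limiting displacement is then tested with the model solution, bent along a curved surface and multiplied by a factor which compensates the curvature.

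In our setting the model solution is not explicit and does not solve an ODE. We build the barriers from one-dimensional solutions with a perturbed reaction term, in a way which uses no derivative estimate other than monotonicity. We also do without the Harnack inequality of \cite{DS1}. It is replaced by the half-relaxed limits of \cite{BP} and a reduction of the linearized problem to Laplace's equation. The improvement of flatness holds only above a power of the width of the layer, and the remaining scales are handled by the sliding method \cite{BCN}. A similar division appears in Wang's proof \cite{W} of Savin's theorem.

Section 2 contains notation and basic estimates. The barriers are constructed in Section 3 and used in Section 4 to improve the flatness. Theorem \ref{main} is proved in Section 5. Section 6 deals with the linearized problem, and Section 7 with Theorems \ref{min} and \ref{mon}.

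\section{Definitions and basic lemmas}

\subsection{Notation and linear theory.}
Constants depending only on $n,s,\beta,\theta$ are called universal. Points are written $X=(x,y)=(x',x_n,y)$ with $y\ge0$. The set $B_r(X)$ is a ball intersected with $\{y\ge0\}$, and $\p B_r(X)$ is its spherical boundary. We put
$$P=\{x_n\le0,\ y=0\},\qquad L=\{x_n=0,\ y=0\},\qquad U(X)=U(x_n,y),$$
and $\rho(X)=\dist(X,L)$.

A function is (sub)harmonic if its even extension is a weak (sub)solution of $\operatorname{div}(|y|^a\nabla z)=0$. Solutions of \eqref{ext} are subharmonic, and they are harmonic away from $\overline{\{u(\cdot,0)<1\}}$. They satisfy \eqref{eq} pointwise, and $\nabla_xu$, $y^au_y$ are continuous up to $\{y=0\}$. We use the interior estimates of \cite{FKS,CSS,CS1} freely. We also use the strong maximum principle \cite{CS1}: if $z\ge0$, $\Delta_az\le0$ and $\p_y^az\le Cz$ in a connected set, then $z>0$ or $z\equiv0$.

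The function $U$ is harmonic off $P$, and
\begin{equation}\label{boost}
U_t=\frac{sU}\rho,\qquad e^{s\lambda}U(t,y)=U(t\cosh\lambda+\rho\sinh\lambda,\,y).
\end{equation}
Thus multiplying $U$ by $1+\delta$ amounts to a displacement by $\delta\rho/s+O(\delta^2\rho)$.

The next statement follows from the local maximum principle for $z^+$ and the boundary Harnack inequality in slit domains, see \cite{FKS,CSS,DSS}.

\begin{thm}\label{BH}
Let $X_0\in P$. Let $z$ be continuous in $B_r(X_0)$ and subharmonic off $P$, with $z\le0$ on $P$. Then
$$z\le C\,\frac{U}{U(X_0+re_{n+1})}\fint_{B_r(X_0)}z^+\quad\text{in }B_{r/2}(X_0),$$
the average being taken with respect to $y^adX$. Moreover, an entire function which is harmonic off $P$, vanishes continuously on $P$ and is $O(|X|^s)$ at infinity is a multiple of $U$.
\end{thm}

\subsection{Growth and decay.}
If $z\ge0$ in $\R^n$ and $(-\Delta)^sz=0$ in $\cB_d(x_0)$, the explicit Poisson kernel of the ball gives
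\begin{equation}\label{hopf}
z(x)\ge2^{-n}\big(1-|x-x_0|^2/d^2\big)^sz(x_0)\quad\text{in }\cB_d(x_0).
\end{equation}
In particular, nonnegative entire $s$-harmonic functions are constant.

\begin{lem}\label{growth}
Let $z\ge0$ and $|(-\Delta)^sz|\le K$ in $\R^n$. If $(-\Delta)^sz=0$ in $\cB_d(x_0)$ and $z(x_1)\le K$ for some $x_1\in\p\cB_d(x_0)$, then $z(x_0)\le CK(1+d)^s$. Consequently, a nonconstant solution of \eqref{eq} satisfies
\begin{equation}\label{hold}
u(X)\le C\big(1+\dist(X,\{u(\cdot,0)\le1\})\big)^s,\qquad|u(X)-u(Y)|\le C(1+|X-Y|)^s.
\end{equation}
\end{lem}

\begin{proof}
The Harnack inequality with bounded right-hand side gives $z\le CK$ in $\overline{\cB}_1(x_1)$. If $d>1$, we evaluate \eqref{hopf} at the point of the segment $[x_0,x_1]$ at distance one from $x_1$. This proves the first claim, and hence the first bound in \eqref{hold} on $\{y=0\}$. The Poisson formula extends it to $y>0$. The second bound follows from the first and the interior gradient estimate.
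\end{proof}

Let $\psi=|x|^2+A_0(2y^{2s}-y^2)$ with $A_0=1+n/(1+a)$. Then
\begin{equation}\label{psi}
\Delta_a\psi<0,\qquad\p_y^a\psi=4sA_0,\qquad|X|^2\le\psi\le C|X|^{2s}\quad\text{in }\overline B_1.
\end{equation}

\begin{lem}\label{decay}
Let $u$ solve \eqref{ext}. If $u\le\theta$ in $\cB_d(x_0)$ and $u\le M$ in $B_d(x_0)$, then $\beta(u(x_0))\le CMd^{-2s}$.
\end{lem}

\begin{proof}
Let $x_0=0$. If the claim fails with $C=4sA_0$, there is $\ell\in(0,u(0))$ with $\beta(\ell)>4sA_0Md^{-2s}$. The function $u-\ell-M\psi(X/d)$ has a positive maximum in $\overline B_d$, attained at a point of $\cB_d$. There $\ell<u\le\theta$, so $\beta(u)\ge\beta(\ell)$. Hence $\p_y^a$ of this function is positive at the maximum, which is impossible.
\end{proof}

It follows that $\Gamma\ne\emptyset$ for a nonconstant solution. Indeed, $u\le\theta$ in $\R^n$ forces $u\equiv0$, and $u\ge1$ in $\R^n$ forces $u$ to be constant.

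\subsection{The slope at infinity.}
Let $z_1,z_2$ be continuous, subharmonic and bounded by $M$ in $B_2$. The measures $\operatorname{div}(|y|^a\nabla z_i)$ have mass at most $CM$ in $B_{3/2}$. Testing them with $\zeta^2(z_1-z_2)$, for a cutoff $\zeta$, we get
\begin{equation}\label{strong}
\int_{B_1}y^a|\nabla(z_1-z_2)|^2\le CM\|z_1-z_2\|_{L^\infty(B_2)}.
\end{equation}
For $\varphi\in C_c^\infty(B_1)$ define
$$S(z,\varphi)=\int y^a\Big(\frac12|\nabla z|^2\varphi_n-z_n\nabla z\cdot\nabla\varphi\Big)dX.$$
By \eqref{strong},
\begin{equation}\label{Scont}
|S(z_1,\varphi)-S(z_2,\varphi)|\le C(\varphi,M)\|z_1-z_2\|_{L^\infty(B_2)}^{1/2}.
\end{equation}
If $\Delta_az=0$ and $\p_y^az=F'(z)$ with $F'$ Lipschitz, testing with $z_n\varphi$ gives the first of the identities
\begin{equation}\label{S}
S(z,\varphi)=-\int_{\{y=0\}}F(z)\varphi_n\,dx,\qquad S(U,\varphi)=\kappa\int_L\varphi\,dx'.
\end{equation}
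The second follows by integrating by parts outside a thin tube around $L$. Since $U_tU_\rho-\frac t{2\rho}|\nabla U|^2=\frac12|\nabla U|^2$, we find that $\kappa$ is the integral of $\frac12y^a|\nabla U|^2$ over the unit half-circle. In particular $\kappa>0$.

A dilation of $x$ multiplies $\beta$ by a constant. Therefore we may and do assume
$$\Phi(1)=\kappa.$$

\subsection{Flatness and the linearized problem.}

\begin{defn}
A solution $u$ is $\eps$-flat in $B_R(x_0)$ in the direction $\nu$ if
$$U\big((x-x_0)\cdot\nu-\eps R,\,y\big)\le u\le U\big((x-x_0)\cdot\nu+\eps R,\,y\big)+\theta\quad\text{in }B_R(x_0).$$
\end{defn}

The rescaling $\mu u(RX)$, where $\mu:=R^{-s}$, solves
\begin{equation}\label{resc}
\Delta_au=0,\qquad\p_y^au=\mu^{-1}\beta(u/\mu).
\end{equation}
As in \cite{DS1}, a displacement $\eps w$ changes $U$ to first order by $\eps wU_n$, so the linearized equation says that $wU_n$ is harmonic off $P$. We need the following description of its bounded solutions, proved in Section 6.

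\begin{prop}\label{lin}
Let $v$ be harmonic in $B_1\setminus P$ with $|v|\le U_n$. There is a function $h(x',\rho)$ in $\{|x'|^2+\rho^2<1,\ \rho>0\}$, with $|h|\le1$ and $\Delta_{x'}h+h_{\rho\rho}=0$, such that
$$|v-hU_n|\le C_0\rho^2U_n\quad\text{in }B_{1/2}\setminus P,$$
with $C_0$ universal.
\end{prop}

\section{A family of barriers}

We begin with the one-dimensional solutions which take the place of $U$.

\begin{lem}\label{prof}
Let $g$ be Lipschitz, positive in $(\ell,m)\subset(-1,3)$ and zero elsewhere, with $\int g=\alpha^2\kappa$, $\alpha>0$. Then $(-\Delta)^sG+g(G)=0$ has a nonconstant nondecreasing solution $G\ge\ell$ on $\R$. After a translation, any such solution satisfies $G(0,0)=m$ and
\begin{equation}\label{Gb}
\alpha U+\ell\le G\le\alpha U+m,\qquad\int_\ell^{G(-T,0)}g\le CT^{-s/2}\quad\text{for }T\ge1.
\end{equation}
Here $C$ depends only on $s$ and an upper bound for $\alpha$.
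\end{lem}

\begin{proof}
We first prove the estimates. Let $F(v)=\int_\ell^vg$. Since $G$ is not constant, $G<m$ somewhere, and $G=O(\rho^s)$ at infinity by Lemma \ref{growth}. A finite limit of $G(t,0)$ at $\pm\infty$ is a constant solution, hence a zero of $g$. So $G(-\infty,0)=\ell$.

Fix $\varphi\in C_c^\infty(B_1)$ such that $\varphi(\cdot,0)$ equals $1$ on $[-\frac12,\frac12]$ and is monotone on each side. By \eqref{S}, the function $G_T=T^{-s}G(T\,\cdot)$ satisfies
\begin{equation}\label{SG}
S(G_T,\varphi)=-\int F(G(Tt,0))\,\varphi_t(t,0)\,dt.
\end{equation}
If $G\le m$ everywhere, then $G(+\infty,0)=m$ and $G_T\to0$ uniformly. Then \eqref{Scont} and \eqref{SG} give $F(m)=0$, which is false. Hence we may assume $G(0,0)=m$, and $G$ is harmonic off $P$.

By Theorem \ref{BH}, $(G-m)^+\le C'U$ for some $C'$. Perron's method gives a function which is harmonic off $P$ and lies between $(G-m)^+$ and $\min\{G-\ell,C'U\}$. By Theorem \ref{BH} it equals $\alpha'U$ for some $\alpha'\ge0$. Thus $\ell\le G-\alpha'U\le m$, and $|G_T-\alpha'U|\le3T^{-s}$. Now \eqref{Scont}, \eqref{S} and \eqref{SG} yield
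$$\Big|\alpha'^2\kappa-F(m)+\int_{-1}^{-1/2}F(G(Tt,0))\varphi_t(t,0)\,dt\Big|\le CT^{-s/2},$$
where $C$ depends on $s$ and a bound for $\alpha'$. Letting $T\to\infty$ we find $\alpha'=\alpha$. The integral is at least $F(G(-T,0))$, and \eqref{Gb} follows.

For the existence, assume first that $g$ is smooth. We use a theorem of Cabr\'e and Sire \cite{CS2}: if $W$ is smooth, $W'(p)=W'(p')=0$ and $W>W(p)=W(p')$ in $(p,p')$, then $(-\Delta)^sG+W'(G)=0$ has an increasing solution on $\R$ with limits $p$ and $p'$.

Take $W(v)=F(v)+F(M-v)$ with $M$ large. We obtain solutions $G_M$ from $\ell$ to $M-\ell$, normalized by $G_M(0)=(\ell+m)/2$. Let $(t_1,t_1+2d)$, $t_1>0$, be the interval where $m<G_M<M-m$. In it $G_M$ is $s$-harmonic. Lemma \ref{growth}, applied to $G_M-\ell$ and to $M-\ell-G_M$, gives
$$G_M(t)\le C(1+t-t_1)^s\ \text{ on }[t_1,t_1+d],\qquad M-G_M(t_1+d)\le C(1+d)^s.$$
Hence $M\le C(1+d)^s$, and $G_M(t)\le C(1+t^+)^s$ on $\R$ uniformly in $M$. A subsequence converges to a nondecreasing solution $G$, which is not constant since $g(G(0))>0$. The case of Lipschitz $g$ follows by approximation, using the first bound in \eqref{Gb}.
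\end{proof}

In the next proposition $\eps$, $R$ and $\ell>0$ run along a sequence with
\begin{equation}\label{regime}
\eps\to0,\qquad\eps\ge R^{-\sigma},\qquad\Phi(\ell)=o(\eps),\qquad\text{where }\sigma:=s/4.
\end{equation}
As before $\mu=R^{-s}$. The errors $o(1)$ are uniform in $X$ and $c$.

\begin{prop}\label{bar}
Let $q(x')$ be a quadratic polynomial and let $b>0$. There are $K,r_0>0$ with the following property. Set
$$\phi^\pm=q(x')\mp\Big(b\rho+\frac Ksx_n\rho\Big),\qquad D=B_1\cap\{|x_n|<r_0\}.$$
For small $\eps$ there are functions $W_c^\pm(X)$, continuous in $(X,c)\in D\times[-1,1]$, such that:
\begin{enumerate}
\item a positive solution of \eqref{resc} cannot be touched at a point of $D$ by $W_c^+$ from above, or by $W_c^-$ from below;
\item in $D$ we have
\begin{align*}
W_c^+&>U\big(X+\eps(\phi^++c-o(1))e_n\big)+\ell\mu,\\
W_c^-&\le U\big(X+\eps(\phi^-+c+o(1))e_n\big);
\end{align*}
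\item on $\{y=0\}$ we have $W_c^+\le\theta\mu$ where $x_n\le-\eps(q+c+o(1))$, and $W_c^-\ge\mu$ where $x_n\ge-\eps(q+c-o(1))$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $t=t(x)$ be the signed distance to $\{x_n=-\eps(q(x')+c)\}$, positive above it. For some $K=K(q)>0$ we have, in $\cB_1$,
$$t=x_n+\eps(q+c)+O(\eps^2),\qquad|\Delta t|\le K\eps.$$
We define
$$W_c^\pm=f^\pm(t)\,\mu\,G^\pm(Rt,Ry),\qquad f^\pm(t)=1\mp(K\eps t+K^2\eps^2t^2),$$
where $G^\pm$ are given by Lemma \ref{prof} for reaction terms $g^\pm$ chosen below.

Let $\eta=A\eps$ with $A>0$ small depending on $b$, and let $r_0=A/(2K)$. Then $|f^\pm-1|\le\eta$ in $D$. We choose $g^\pm$ so that
\begin{equation}\label{gpm}
fg^+(v)\le\beta(fv)\le fg^-(v)\quad\text{for }v\ge0,\ |f-1|\le\eta,\qquad\int g^\pm=\kappa e^{\mp2sb\eps}.
\end{equation}
Notice that $|\beta(fv)/f-\beta(v)|\le C\eta$, and that both terms vanish for $v\ge2$.

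We take $g^-=\beta+c_1(v+1)^+(3-v)^+$, where $c_1\sim b\eps$ is fixed by the integral condition. The inequality in \eqref{gpm} holds if $A$ is small.

For $g^+$, let $\ell'=\ell/(1-2\eta)$ and $m=1-2\eta$. The function $\min_{|f-1|\le\eta}\beta(fv)/f$ is continuous and positive on $[\ell',m]$. Its integral there is at least $\kappa-\Phi(\ell)-C\eta$, which exceeds $\kappa e^{-2sb\eps}$ if $A$ is small. We take a Lipschitz $g^+$ below this function, positive exactly in $(\ell',m)$, with the required integral.

\smallskip
\emph{Proof of (1).} Write $f=f^\pm$ and $H(t,y)=\mu G^\pm(Rt,Ry)$. Then
$$\Delta_aW_c^\pm=(2f'+f\Delta t)H_t+(f''+f'\Delta t)H.$$
For small $\eps$ both coefficients are negative for $f^+$ and positive for $f^-$. We have $H_t\ge0$, and $H>0$ near a contact point. Hence near such a point $\Delta_aW_c^+<0$, respectively $\Delta_aW_c^->0$. Moreover, by \eqref{gpm},
$$\p_y^aW_c^+\le\mu^{-1}\beta(W_c^+/\mu),\qquad\p_y^aW_c^-\ge\mu^{-1}\beta(W_c^-/\mu).$$
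The strong maximum principle excludes the contact.

\smallskip
\emph{Proof of (2) and (3).} The slopes of $G^\pm$ are $\alpha^\pm=e^{\mp sb\eps}$. By \eqref{boost},
\begin{equation}\label{disp}
f^\pm\alpha^\pm U(t+o(\eps),y)=U\big(X+\eps(\phi^\pm+c+o(1))e_n\big).
\end{equation}
Since $G^+\ge\alpha^+U+\ell'$ and $f^+\ell'>\ell$, we obtain (2) for $W_c^+$. Next, $g^+\le\beta$ and $\int g^+\to\kappa$, so $\int_0^{\theta/2}g^+\to\Phi(\theta/2)>0$. By \eqref{Gb}, $G^+(-T,0)\le\theta/2$ for a universal $T$. This gives (3) for $W_c^+$.

For $W_c^-$, (3) holds because $G^-(0,0)=3$. Since $\int_{-1}^0g^-\sim b\eps$, \eqref{Gb} gives $G^-(-T,0)\le0$ for $T=C(b)\eps^{-2/s}$. The function $G^--\alpha^-U(t+T,y)$ is bounded above, subharmonic off $\{t\le-T,\ y=0\}$, and nonpositive on this set. Theorem \ref{BH} with $r\to\infty$ shows that it is nonpositive everywhere. Finally $T/R\le C(b)R^{-1/2}=o(\eps)$ by \eqref{regime}, so (2) follows from \eqref{disp}.
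\end{proof}

\section{Improvement of flatness}

\begin{prop}\label{imp}
There are universal $\lambda,\eps_0\in(0,1)$ and $C$ such that the following holds. Let $u$ solve \eqref{eq} with $0\in\Gamma$. If $u$ is $\eps$-flat in $B_R$ in the direction $e_n$ and
$$R^{-\sigma}\le\eps\le\eps_0,$$
then $u$ is $\eps/2$-flat in $B_{\lambda R}$ in a direction $\nu$ with $|\nu-e_n|\le C\eps$.
\end{prop}

\begin{proof}
The constants $\lambda$ and $C$ are fixed in Step 4. We argue by compactness, and consider a sequence of counterexamples with $\eps_k\to0$. We rescale them to $B_1$ and usually omit the index $k$. Thus $u$ is a positive solution of \eqref{resc}, $\theta\mu<u(0)<\mu$, and
\begin{equation}\label{flat}
U(X-\eps e_n)\le u\le U(X+\eps e_n)+\theta\mu\quad\text{in }B_1.
\end{equation}
The quantities $\mu$, $R^{-1/4}$ and $R^{-s/2}$ are all $o(\eps)$.

Lemma \ref{decay}, with $d=R^{3/4}$ and $M=CR^s$ in the original variables, shows that for $x\in\cB_{3/4}$
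\begin{equation}\label{ell}
u\le\theta\mu\ \text{ in }\cB_{R^{-1/4}}(x)\quad\Longrightarrow\quad u(x)\le\ell\mu.
\end{equation}
Here $\ell$ is the largest number in $(0,\theta]$ with $\beta(\ell)\le CR^{-s/2}$. Since $\Phi(\ell)\le\beta(\ell)$, conditions \eqref{regime} hold.

\smallskip
\emph{Step 1. The limits.} By \eqref{flat}, $u$ is harmonic off $P+2\eps e_n$. Moreover, $(u-U)/\eps$ lies between two functions which converge to $\pm U_n$, locally uniformly off $L$ and in $L^1(y^adX)$. Along a subsequence,
$$(u-U)/\eps\to v\quad\text{locally uniformly off $P$ and in }L^1_{loc}(B_1;y^adX).$$
The limit satisfies the hypotheses of Proposition \ref{lin}. Let $h$ be the function given there.

The position of the layer is recorded by the half-relaxed limits
\begin{align*}
h^+(x',0)&=\sup\big\{\limsup(-x_{k,n}/\eps_k):\ x_k'\to x',\ u_k(x_k,0)>\theta\mu_k\big\},\\
h^-(x',0)&=\inf\big\{\liminf(-x_{k,n}/\eps_k):\ x_k'\to x',\ u_k(x_k,0)<\mu_k\big\},
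\end{align*}
where $x_k\in\cB_1$. They are upper and lower semicontinuous, respectively. Every line parallel to $e_n$ meets the layer, so
$$-1\le h^-\le h^+\le1,\qquad h^-(0)\le0\le h^+(0).$$
For $\rho>0$ we put $h^\pm=h$. In $B_{1/2}$ we define $w^\pm=h^\pm(x',\rho)\pm C_0\rho^2$.

\smallskip
\emph{Step 2. The functions $w^\pm$ bound the displacement.} Let $\phi$ be continuous on a compact subset of $B_{1/2}$. We claim that on this set, for large $k$,
\begin{equation}\label{claim}
\begin{aligned}
\phi>w^+&\quad\Longrightarrow\quad u\le U(X+\eps\phi e_n)+\ell\mu,\\
\phi<w^-&\quad\Longrightarrow\quad u\ge U(X+\eps\phi e_n).
\end{aligned}
\end{equation}
It is enough to prove this near a given point $X_0$, with $\phi$ equal to a constant $c>w^+(X_0)$, respectively $c<w^-(X_0)$. If $X_0\notin P$, it follows from the uniform convergence and $w^-U_n\le v\le w^+U_n$.

Let $X_0\in P$ and $w^+(X_0)<c'<c$. The function
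$$z=u-U(X+c'\eps e_n)-\ell\mu$$
is subharmonic off $P-c'\eps e_n$. It is nonpositive on this set in a fixed ball around $X_0$. This follows from \eqref{ell}, together with \eqref{flat} if $X_0\notin L$, and with the definition of $h^+$ if $X_0\in L$.

Also $z^+/\eps\to(v-c'U_n)^+$ in $L^1(y^adX)$, and the limit vanishes near $X_0$ if $X_0\notin L$. By Theorem \ref{BH},
$$z\le\Lambda_k\,\eps\,U(X+c'\eps e_n)\quad\text{near }X_0,$$
where $\Lambda_k$ is bounded, and $\Lambda_k\to0$ if $X_0\notin L$. In view of \eqref{boost},
$$u\le U\big(X+\eps(c'+\Lambda_k\rho/s+o(1))e_n\big)+\ell\mu.$$
In both cases $\Lambda_k\rho/s\le(c-c')/2$ in a smaller neighborhood of $X_0$, for large $k$. This proves the upper bound.

For the lower bound we take $c<c'<w^-(X_0)$ and $z=U(X+c'\eps e_n)-u$. Clearly $z\le0$ on $P-c'\eps e_n$. Off this set $z$ is harmonic near $X_0$; when $X_0\in L$ this holds because $u\ge\mu$ on $\{y=0,\ x_n\ge-c'\eps\}$ near $X_0$. The rest of the argument is the same.

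In particular, if $X_0\in L$ and $c>h^+(X_0)$, then $v\le cU_n$ near $X_0$, and so $h\le c+C_0\rho^2$ there. Hence $h^+$ is upper semicontinuous up to $\{\rho=0\}$. Similarly $h^-$ is lower semicontinuous.

\smallskip
\emph{Step 3. The boundary condition.} Let $q(x')$ be a quadratic polynomial and $b>0$. We claim that, at a point $X_0\in L\cap B_{1/2}$, the function $q-2b\rho$ cannot touch $h^+$ from above, and $q+2b\rho$ cannot touch $h^-$ from below.

Suppose the first contact occurs. Replace $q$ by $q+|x'-x_0'|^2$, and let $\phi^+$, $W_c^+$ be as in Proposition \ref{bar}. For small $r<r_0$ and some $\delta\in(0,1)$,
$$\phi^+\ge w^+\ \text{ in }\overline B_r(X_0),\qquad\phi^+\ge w^++3\delta\ \text{ on }\p B_r(X_0).$$
By \eqref{claim} and property (2), for large $k$ we have $W_1^+>u$ in $\overline B_r(X_0)$, and $W_c^+>u$ on $\p B_r(X_0)$ for all $c\in[-\delta,1]$. We decrease $c$ from $1$ to $-\delta$. By property (1) no contact occurs, so $u<W_{-\delta}^+$ in $B_r(X_0)$. Property (3) then gives $h^+(X_0)\le q(x_0')-\delta$, a contradiction.

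The second contact is excluded in the same way, by increasing $c$ from $-1$ to $\delta$ in $W_c^-$. Here the inequality $W_c^-<u$ on $\p B_r(X_0)$ is strict also where $U$ vanishes, because $u>0$.

\smallskip
\emph{Step 4. Conclusion.} Extend $h^\pm$ evenly in $\rho$, and let $\mathcal D$ be the ball of radius $1/3$ in the $(x',\rho)$ space. Let $H\in C(\overline{\mathcal D})$ be even in $\rho$ and harmonic in the classical sense, with $H\ge h^+$ on $\p\mathcal D$.

For $b>0$, the maximum of $h^+-H+b|\rho|$ is attained on $\p\mathcal D$ or on $\{\rho=0\}$. Since $H=H(x',0)+O(\rho^2)$, Step 3 excludes the interior points of $\{\rho=0\}$. Letting $b\to0$ we get $h^+\le H$. As $\p\mathcal D\cap\{\rho=0\}$ is a null set, $h^+$ lies below the Poisson integral of $h|_{\p\mathcal D}$. Likewise $h^-$ lies above it.

Since $h^-\le h^+$, the two functions coincide in $\mathcal D$. They are harmonic, even in $\rho$, bounded by $1$, and zero at the origin. Therefore
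$$|w^\pm-\xi\cdot x'|\le C_1|X|^2\quad\text{in }B_{1/4},\qquad|\xi|\le C_1,$$
with $C_1\ge1$ universal. Take $\lambda=1/(8C_1)$ and apply \eqref{claim} in $\overline B_\lambda$ with $\phi=\xi\cdot x'\pm\lambda/4$. Let $\nu$ be the direction of $e_n+\eps\xi$. Then $|\nu-e_n|\le2C_1\eps$ and $x_n+\eps\xi\cdot x'=x\cdot\nu+O(\eps^2)$. So the conclusion holds for large $k$, a contradiction.
\end{proof}

Iterating, we obtain a $C^{1,\gamma}$ estimate for the layer, up to an error which depends on its width.

\begin{thm}\label{iter}
Let $u$ solve \eqref{eq}, let $x_0\in\Gamma$, and assume that $u$ is $\eps$-flat in $B_R(x_0)$ in the direction $\nu$, with $\eps\le\eps_0$. Then for $1\le r\le R$ it is $C(\eps(r/R)^\gamma+r^{-\sigma})$-flat in $B_r(x_0)$ in a direction $\nu_r$ with
$$|\nu_r-\nu|\le C(\eps+r^{-\sigma}).$$
The constants $C,\gamma>0$ are universal.
\end{thm}

\begin{proof}
Let $r_j=\lambda^jR$ and $\eps_j=\max\{2^{-j}\eps,r_j^{-\sigma}\}$, so that $\eps_{j+1}\ge\eps_j/2$. As long as $r_j^{-\sigma}\le\eps_0$, Proposition \ref{imp} leads from $\eps_j$-flatness in $B_{r_j}(x_0)$ to $\eps_{j+1}$-flatness in $B_{r_{j+1}}(x_0)$. The direction changes by at most $C\eps_j$, and $\sum_{i\le j}\eps_i\le2\eps+Cr_j^{-\sigma}$. Intermediate radii, and those below a universal constant, are covered by enlarging $C$.
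\end{proof}

\section{One-dimensional symmetry}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\nu_k\to e_n$ and, after increasing $\delta_k$, that $\delta_kR_k\to\infty$.

\smallskip
\emph{Step 1. Flatness at all scales.} Fix $x_0\in\Gamma$ and set
$$r_k=\delta_k^{1/2}R_k,\qquad\mu_k=r_k^{-s},\qquad u_k(X)=\mu_ku(x_0+r_kX).$$
Given $\delta>0$, in any fixed ball and for large $k$, we have on $\{y=0\}$
$$u_k\le\theta\mu_k\ \text{ if }x_n\le-\delta,\qquad u_k\ge\mu_k\ \text{ if }x_n\ge\delta.$$
By \eqref{hold} a subsequence converges locally uniformly. By Theorem \ref{BH} the limit is $\alpha U$ for some $\alpha\ge0$. Lemma \ref{decay} shows that $\Phi(u_k/\mu_k)\to\kappa\chi_{\{x_n>0\}}$ a.e. on $\{y=0\}$. Passing to the limit in \eqref{S}, with the help of \eqref{Scont}, we find $\alpha=1$.

Now apply Theorem \ref{BH}, after a translation, to
$$u_k-U(X+\delta e_n)-\theta\mu_k\qquad\text{and}\qquad U(X-\delta e_n)-u_k.$$
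Their positive parts tend to zero locally uniformly. By \eqref{boost}, $u$ is $2\delta$-flat in $B_{r_k}(x_0)$ in the direction $e_n$ for large $k$.

We use Theorem \ref{iter}, and let $k\to\infty$ and then $\delta\to0$. It follows that $u$ is $Cr^{-\sigma}$-flat in $B_r(x_0)$ in the direction $e_n$ for all $r\ge1$. From now on we work in $\R^n$. For every $x_0\in\Gamma$ and $x\in\R^n$ we have shown that
\begin{equation}\label{trap}
\begin{aligned}
&u(x_0+x)\ge\big(x_n-C(1+|x|)^{1-\sigma}\big)_+^s,\\
&u(x_0+x)\le\theta\quad\text{if }x_n\le-C(1+|x|)^{1-\sigma}.
\end{aligned}
\end{equation}

\smallskip
\emph{Step 2. A maximum principle.} Fix a unit vector $e$ with $e\cdot e_n>0$. For $\tau>0$ let $w_\tau=u(\cdot+\tau e)-u$, which is bounded by \eqref{hold}. We claim that there is no sequence $x_j$, at bounded distance from $\Gamma$, such that
\begin{equation}\label{no}
w_\tau(x_j)\to\inf w_\tau\le0,\qquad\beta(u(x_j+\tau e))\le\beta(u(x_j))+o(1).
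\end{equation}
Otherwise, by \eqref{hold}, a subsequence of $u(x_j+\cdot)$ converges to a solution $\bar u$. The function $\bar w=\bar u(\cdot+\tau e)-\bar u$ has a nonpositive global minimum at $0$, and $(-\Delta)^s\bar w(0)\ge0$. Hence $\bar w$ is a nonpositive constant. This is impossible, since $\bar u(te)\to\infty$ as $t\to\infty$ by \eqref{trap}.

Next let
$$N_\tau=\{x:\ u(x)>\theta,\ u(x+\tau e)<1\}.$$
We claim that
\begin{equation}\label{crit}
w_\tau\ge0\ \text{ in }N_\tau\quad\Longrightarrow\quad w_\tau\ge0\ \text{ in }\R^n.
\end{equation}
Let $r=\dist(x,\Gamma)$ be large. Either $u\le\theta$ in $\cB_r(x)$, and then $\beta(u(x))\le Cr^{-s}$ by Lemma \ref{decay} and \eqref{hold}. Or $u\ge1$ in $\cB_r(x)$, and then $|\nabla u|\le Cr^{s-1}$ in $\cB_{r/2}(x)$. In both cases $w_\tau(x)\ge-o(1)$ as $r\to\infty$.

So if $\inf w_\tau<0$, a minimizing sequence stays at bounded distance from $\Gamma$. Its points lie outside $N_\tau$, hence
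$$u(x_j+\tau e)<u(x_j)\le\theta\qquad\text{or}\qquad1\le u(x_j+\tau e)<u(x_j).$$
In either case \eqref{no} holds, a contradiction. This proves \eqref{crit}.

\smallskip
\emph{Step 3. Sliding.} If $x\in N_\tau$, the segment $[x,x+\tau e]$ meets $\Gamma$. By \eqref{trap}, $N_\tau$ is therefore empty for large $\tau$, and then $w_\tau\ge0$.

Let $\tau_*$ be the infimum of those $\tau>0$ for which $w_{\tau'}\ge0$ for all $\tau'\ge\tau$. Suppose $\tau_*>0$. Then $w_{\tau_*}\ge0$. Since \eqref{no} is impossible, $w_{\tau_*}$ has a positive lower bound on $\{\dist(\cdot,\Gamma)\le\tau_*\}$. By interior estimates $u$ is uniformly continuous at bounded distance from $\Gamma$. Hence $w_\tau>0$ on this set for all $\tau$ slightly below $\tau_*$. The set contains $N_\tau$, so \eqref{crit} contradicts the definition of $\tau_*$.

Thus $u$ is nondecreasing in every direction $e$ with $e\cdot e_n>0$. It follows that $u$ depends only on $x_n$.
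\end{proof}

\section{The linearized problem}

\begin{proof}[Proof of Proposition \ref{lin}]
Write $(x_n,y)=(\rho\cos\vartheta,\rho\sin\vartheta)$ and $v=s\rho^{s-1}F$. Then $U_n=s\rho^{s-1}\psi_0$ with $\psi_0=\cos^{2s}(\vartheta/2)$, and $|F|\le\psi_0$. The equation for $v$ becomes
\begin{equation}\label{polar}
\Delta_{x'}F+F_{\rho\rho}=\rho^{-2}\mathcal AF,\qquad\mathcal AF=-\frac{(\sin^a\vartheta\,F_\vartheta)_\vartheta}{\sin^a\vartheta}-s(1-s)F.
\end{equation}
We regard $\mathcal A$ as a self-adjoint operator in $L^2((0,\pi);\sin^a\vartheta\,d\vartheta)$, with zero flux at $0$ and zero value at $\pi$. Near $\{\vartheta=0\}$ the function $v$ is smooth and even in $y$. Near $\{\vartheta=\pi\}$ the same is true of $y^{-2s}v$. So $F$ is a smooth function of $(x',\rho)$, $\rho>0$, with values in the domain of $\mathcal A$.

The functions $U$ and $(x_n-s\rho)U$ are harmonic off $P$. This gives
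$$\mathcal A\psi_0=0,\qquad\mathcal A\psi_1=2\psi_1,\qquad\psi_1=(\cos\vartheta-s)\psi_0.$$
Since $\psi_0$ has no interior zero and $\psi_1$ has exactly one, $0$ and $2$ are the first two eigenvalues.

Decompose $F=h(x',\rho)\psi_0+F^\perp$ orthogonally. Then $|h|\le1$, and $h$ is harmonic in $(x',\rho)$ by \eqref{polar}. The norm $\omega=\|F^\perp\|$ is bounded, and where it is positive it satisfies
$$\mathcal M\omega:=\Delta_{x'}\omega+\omega_{\rho\rho}-2\rho^{-2}\omega\ge0.$$
We have $\mathcal M\rho^{-1}=\mathcal M\rho^2=0$ and $\mathcal M\rho^4=10\rho^2$. Also
$$\mathcal M|x'|^4=4(n+1)|x'|^2-2\rho^{-2}|x'|^4\le2(n+1)^2\rho^2.$$
Therefore, for any $\delta>0$,
$$C\big(|x'-x_0'|^4+(n+1)^2(2\rho^2-\rho^4)\big)+\delta\rho^{-1}$$
is a supersolution. For $|x_0'|<3/4$ we compare it with $\omega$ in the half-ball of radius $1/4$ centered at $(x_0',0)$. Letting $\delta\to0$ we obtain $\omega\le C\rho^2$ in $B_{3/4}$.

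Finally, $v-hU_n=s\rho^{s-1}F^\perp$ is harmonic off $P$ and vanishes on $P\setminus L$. Theorem \ref{BH} and the interior estimate, in balls of radius comparable to $\rho$, give $|v-hU_n|\le C\rho U\le C_0\rho^2U_n$.
\end{proof}

\section{Minimizers and monotone solutions}

We first show that a minimizer which is small at a large scale has no transition layer.

\begin{lem}\label{clean}
There is a universal $\delta>0$ such that, if $u$ is a minimizer, $R\ge1$ and $u\le\delta R^s$ in $B_R(x_0)$, then $u(x_0)\le\theta$.
\end{lem}

\begin{proof}
Let $x_0=0$, $z=(u-\theta/2)^+$ and $M(r)=r^{-s}\sup_{B_r}z$. Fix $r\ge1$ and write $M=M(r)$.

We compare $u$ with $u-\zeta z$, where $\zeta$ is a cutoff equal to $1$ in $B_{r/2}$ and supported in $B_{3r/4}$. By Caccioppoli's inequality for the subharmonic function $z$, the Dirichlet term increases by at most $CM^2r^n$. The potential does not increase anywhere, and in $\cB_{r/2}$ it decreases by at least $c\min\{z,1\}$. Hence
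$$\int_{\cB_{r/2}}z\,dx\le C(1+Mr^s)M^2r^n.$$
Let $z_1$ be the Poisson extension of $z\chi_{\cB_{r/2}}$. By \eqref{psi} and the maximum principle, $z\le z_1+Mr^s\psi(2X/r)$ in $B_{r/2}$. For $\tau\le1/4$, we bound $\sup_{B_{\tau r}}z$ by the average of $z$ over $B_{2\tau r}$ and obtain
$$M(\tau r)\le C\tau^sM+C\tau^{-n-s}(1+M)M^2.$$
Choose first $\tau$ and then $\delta\le\theta/2$ small. Then $M(r)\le\delta$ implies $M(\tau r)\le\delta$. We iterate from $r=R$ until the radius is less than $1$, and find $z(0)\le\delta$.
\end{proof}

\begin{prop}\label{down}
Let $u$ be a nonconstant minimizer. For some $R_k\to\infty$, the rescalings $R_k^{-s}u(R_kX)$ converge locally uniformly to a minimizing cone. If this cone is trivial, $u$ is one-dimensional.
\end{prop}

\begin{proof}
Assume $0\in\Gamma$. Given any $R_k\to\infty$, set $\mu_k=R_k^{-s}$ and $u_k=\mu_ku(R_k\,\cdot)$. By \eqref{hold} and \eqref{strong}, a subsequence converges locally uniformly and in $H^1_{loc}(y^adX)$ to a function $v$ with $0\le v\le C|X|^s$.

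Let $V\ge0$ agree with $v$ outside $B_r$, and let $\zeta$ be a cutoff equal to $1$ in $B_r$ and supported in $B_{r'}$. We compare $u_k$ with $V+(1-\zeta)(u_k-v)$. We have $\Phi(u_k/\mu_k)\to\kappa$ on $\{v>0\}$, and $\Phi(V/\mu_k)\le\kappa\chi_{\{V>0\}}$. In the limit,
$$J(v;B_{r'})\le J(V;B_{r'})+\kappa|\cB_{r'}\setminus\cB_r|.$$
Letting $r'\to r$, we see that $v$ minimizes $J$.

For $x$ in a compact subset of the interior of $\{v(\cdot,0)=0\}$, \eqref{psi} gives $\sup_{B_r(x)}v\le C'r^{2s}$ for small $r$, with $C'$ independent of $x$. By Lemma \ref{clean}, $u_k\le\theta\mu_k$ on this compact set for large $k$. Since $0\in\Gamma$, it follows that $v\not\equiv0$.

By the monotonicity formula for $J$ \cite{A,EKPSS}, the blow-downs of $v$ are homogeneous. By a diagonal argument they are also blow-downs of $u$. So we may assume that $v$ is a minimizing cone. If it is trivial, the previous paragraph and the uniform convergence give the hypotheses of Theorem \ref{main}.
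\end{proof}

Theorem \ref{min} follows at once.

For Theorem \ref{mon} we recall two facts about a minimizing cone $v$ in dimension $n\le n^*(s)$.
\begin{enumerate}
\item[(a)] If $v$ is invariant in some direction, it is trivial. Its free boundary $F=\p\{v(\cdot,0)>0\}$ is $C^{1,\alpha}$ away from the origin, and there $v/d^s$ tends to a positive constant, where $d=\dist(\cdot,F)$. See \cite{CRS,DSS,EKPSS}.
\item[(b)] The set $F\setminus\{0\}$ is $C^\infty$, by \cite{DS1,DS3} for $s=1/2$ and \cite{Ly} in general. Hence $v/d^s$ is smooth in $\{v(\cdot,0)>0\}$ up to $F\setminus\{0\}$, by \cite{G,AR}.
\end{enumerate}
The next lemma adapts the argument of \cite{DS2} for Lipschitz cones; compare \cite{EFY}.

\begin{lem}\label{cone}
If $2\le n\le n^*(s)$, a minimizing cone which is monotone in some direction is trivial.
\end{lem}

\begin{proof}
The cone $v$ is the Poisson extension of its trace, so we work in $\R^n$. Suppose that it is invariant in no direction. The set of unit vectors along which $v$ is nondecreasing is then a nonempty, closed, proper subset of the sphere. Let $e$ be a boundary point of this set. By the strong maximum principle, $\p_ev>0$ in $\{v>0\}$.

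Near $F\setminus\{0\}$ write $v=d^sf$, with $f$ smooth and constant on $F$. For any vector $e'$,
\begin{equation}\label{der}
\p_{e'}v=d^{s-1}\big(sf\,\p_{e'}d+d\,\p_{e'}f\big).
\end{equation}
Thus the inner normal $\nu$ satisfies $\nu\cdot e\ge0$. If $\nu(x_0)\cdot e=0$ at some $x_0\in F\setminus\{0\}$, then $\p_ef(x_0)=0$, and \eqref{der} gives $\p_ev(x_0+t\nu(x_0))=o(t^s)$. On the other hand, the difference quotients of $v$ in the direction $e$ are nonnegative and $s$-harmonic in $\{v>0\}$. Applying \eqref{hopf} to them in an interior tangent ball, we get $\p_ev(x_0+t\nu(x_0))\ge ct^s$, a contradiction.

Hence $\nu\cdot e>0$ on $F\setminus\{0\}$. By \eqref{der}, compactness of the sphere and homogeneity, $\p_{e'}v>0$ in $\{v>0\}$ for all $e'$ close to $e$. So $v$ is nondecreasing in these directions, contrary to the choice of $e$. Therefore $v$ is invariant in some direction, and (a) applies.
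\end{proof}

\begin{proof}[Proof of Theorem \ref{mon}]
We may assume $n\ge2$. In both cases $n\le n^*(s)$, so by Proposition \ref{down} and Lemma \ref{cone} it suffices to show that $u$ is a minimizer. We follow \cite{AAC}.

Let $\underline u$ and $\overline u$ be the limits of $u(X+\tau e_n)$ as $\tau\to-\infty$ and $\tau\to+\infty$. We claim that each of them is a nonconstant monotone one-dimensional solution, or else a constant: $0$ for $\underline u$, and a number in $[1,\infty]$ for $\overline u$. In case (2) this holds by hypothesis.

Consider case (1). If $\overline u\ge1$ on $\{y=0\}$, then by Harnack's inequality $\overline u$ is either $+\infty$ or a nonnegative entire harmonic function, hence a constant. Now let $w$ be $\underline u$, or $\overline u$ in the remaining case. By \eqref{hold}, $w$ is a solution in $\R^2$ with growth $O(|X|^s)$. Thus \eqref{strong} gives
$$\int_{B_R}y^a|\nabla w|^2\le CR^2\quad\text{for }R\ge1.$$
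Since $u_{x_3}>0$, the solution $u$ is stable, and so is $w$. Hence the linearization of \eqref{ext} at $w$ has a positive solution $\phi$. The quotients $\xi=w_{x_i}/\phi$ solve $\operatorname{div}(y^a\phi^2\nabla\xi)=0$ with zero flux on $\{y=0\}$, and $\int_{B_R}y^a(\phi\xi)^2\le CR^2$. By the Liouville theorem of \cite{CSM,CS2}, such functions are constant. So $w$ is one-dimensional, and either strictly monotone or constant. A constant solution is a zero of $\beta$, and the claim follows.

Let $V$ minimize $E$ in $B_R$ with the values of $u$ on $\p B_R$. It is a solution of \eqref{ext} in $B_R$, continuous up to the boundary. It is positive by truncation and the strong maximum principle. We have
$$\underline u<V<\overline u\quad\text{in }\overline B_R.$$
For a constant limit this follows again by truncation and the strong maximum principle. For a nonconstant one it follows by sliding its translates, which run from $0$ to $+\infty$ by Lemma \ref{prof}, and using that $\underline u<u<\overline u$ on $\p B_R$.

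Hence $u(X+\tau e_n)>V$ in $\overline B_R$ for large $\tau$, and this inequality holds on $\p B_R$ for all $\tau>0$. Decreasing $\tau$ to $0$, the strong maximum principle gives $u\ge V$. In the same way $u\le V$. Thus $u$ is a minimizer.
\end{proof}

\end{document}
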